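# A short proof of the Los–Murach isomorphism theorem for parabolic problems in Hörmander spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los and Murach proved that a second-order parabolic problem, with a Dirichlet or first-order boundary condition, defines an isomorphism from the Hörmander space $H^{s,s/2;\varphi}$ onto a space of compatible data. This holds for every $s>2$ and every slowly varying $\varphi$. We deduce the full theorem from the classical case $\varphi\equiv1$, $s\in\{2,4,6,\dots\}$. The solution is expressed through operators defined on unconstrained spaces, and these are estimated by one dyadic summation. We also obtain a direct description of the data space at the exceptional values of $s$.

## 1. The theorem

**The problem.** Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma$. Put $\Omega=G\times(0,\tau)$ and $S=\Gamma\times(0,\tau)$, where $0<\tau<\infty$. With $D_j=i\partial/\partial x_j$, let
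$$A=\partial_t+L,\qquad L=\sum_{|\alpha|\le2}a_\alpha(x,t)D_x^\alpha,\qquad a_\alpha\in C^\infty(\overline\Omega).$$
All functions are complex-valued. We assume Petrovskii parabolicity. In terms of the principal symbol $L^\circ$ of $L$, this means
$$\operatorname{Re}L^\circ(x,t,\xi)>0\qquad\text{for }(x,t)\in\overline\Omega,\ \xi\in\mathbb R^n\setminus\{0\}.\tag{1}$$

The boundary operator $B$ and the number $\kappa$ are one of the following.

* $Bu=u|_S$ and $\kappa=1/2$.
* $Bu=(b\cdot D_xu+b_0u)|_S$, with coefficients in $C^\infty(\overline S)$, and $\kappa=3/2$.

In the second case we assume that $B$ covers $A$. That is, on $\overline S$ we have $b\cdot\nu\ne0$ for the inward normal $\nu$, and
$$\lambda+L^\circ\Big(x,t,\xi-\frac{b\cdot\xi}{b\cdot\nu}\,\nu\Big)\ne0$$
whenever $\xi\in\mathbb R^n$ is tangent to $\Gamma$ at $x$, $\operatorname{Re}\lambda\ge0$ and $(\xi,\lambda)\ne0$.

We study the operator
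$$\Lambda u=(Au,\ Bu,\ u|_{t=0}).$$

**The spaces.** Let $\varphi:[1,\infty)\to(0,\infty)$ be Borel measurable. Assume that $\varphi$ and $1/\varphi$ are bounded on compact sets, and that $\varphi(cr)/\varphi(r)\to1$ as $r\to\infty$ for every $c>0$. Put
$$\rho=(1+|\xi|^2+|\eta|)^{1/2}\ \text{ for }\mathbb R^d_x\times\mathbb R_t,\qquad \rho=(1+|\xi|^2)^{1/2}\ \text{ for }\mathbb R^d_x,$$
where $\xi,\eta$ are dual to $x,t$. On either kind of *whole space*, $H^{a;\varphi}$ is defined by the norm
$$\|u\|_{a;\varphi}=\|\rho^a\varphi(\rho)\widehat u\|_{L_2}.$$
Thus on space-time sets our $H^{a;\varphi}$ is the anisotropic space denoted by $H^{a,a/2;\varphi}$ in [7]. We omit $\varphi$ when $\varphi\equiv1$.

On $G$, $\Omega$ and $\Pi=\mathbb R^{n-1}\times(0,\tau)$ we take the spaces of restrictions, with the quotient norms. Fix a finite atlas $\theta_m:\mathbb R^{n-1}\to\Gamma_m$ of $\Gamma$ and a subordinate smooth partition of unity $\chi_m$. For a function $g$ on $S$ and $a>0$, put
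$$g_m(x,t)=\chi_m(\theta_m(x))\,g(\theta_m(x),t),\qquad \|g\|_{H^{a;\varphi}(S)}^2=\sum_m\|g_m\|^2_{H^{a;\varphi}(\Pi)}.$$
The data $(f,g,h)$ are taken in
$$Y^{s;\varphi}=H^{s-2;\varphi}(\Omega)\oplus H^{s-\kappa;\varphi}(S)\oplus H^{s-1;\varphi}(G).$$

**Compatibility.** Let $L^{(k)}$ and $B^{(k)}$ be obtained from $L$ and $B$ by differentiating the coefficients $k$ times in $t$ and setting $t=0$. Define
$$v_0=h,\qquad v_{k+1}=\partial_t^kf|_{t=0}-\sum_{q=0}^k\binom kq L^{(k-q)}v_q .$$
The compatibility conditions are
$$\partial_t^kg|_{t=0}=\sum_{q=0}^k\binom kq B^{(k-q)}v_q\ \text{ on }\Gamma,\qquad\text{for all integers }k\ge0\text{ with }2k+1<s-\kappa.\tag{2}$$

Call $s$ *exceptional* if $s-\kappa$ is an odd integer. For non-exceptional $s$, let $Q^{s;\varphi}$ be the subspace of $Y^{s;\varphi}$ defined by (2). It is closed, because both sides of (2) are continuous on $Y^{s'}\supset Y^{s;\varphi}$ for $s'$ slightly less than $s$. For exceptional $s>2$, put
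$$Q^{s;\varphi}=[Q^{s-\varepsilon;\varphi},Q^{s+\varepsilon;\varphi}]_{1/2},\qquad 0<\varepsilon<1/2,\tag{3}$$
using the ordinary interpolation of Hilbert spaces.

**Theorem** (Los–Murach [7, Theorems 4.1 and 4.2]). *For either boundary operator, every $s>2$ and every $\varphi$ as above, the map $\Lambda$ extends uniquely by continuity from $C^\infty(\overline\Omega)$ to an isomorphism*
$$\Lambda:H^{s;\varphi}(\Omega)\to Q^{s;\varphi}.$$

## 2. Previous work and what is new

For $\varphi\equiv1$ and even $s$, the theorem is due to Agranovich and Vishik [1]. Lions and Magenes [5] treat real $s$ outside a discrete set. Grubb and Solonnikov [3] also analyse the exceptional Sobolev exponents.

The proof in [7] starts from the fractional-order theorem of Lions and Magenes. It uses interpolation with a function parameter [6, 12], including the theorems on subspaces and reiteration and the identification of the interpolation spaces on $G$, $\Gamma$, $\Omega$ and $S$. Its main work is to interpolate the constrained spaces $Q^s$. For this it constructs a right inverse of the Cauchy data operator on $S$, common to all orders, and from that a projector of $Y^s$ onto $Q^s$. The later extensions to higher-order equations and to systems [9, 10, 11], the last from 2026, also rest on interpolation with a function parameter.

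For data that extend by zero to $t<0$, Los, Mikhailets and Murach [8] derived the corresponding theorem from the even-order case. They remark that general data can be reduced to such data. In [9, Introduction] they explain that they avoid this reduction because it "is not easy even for the Sobolev spaces of integer orders".

**What is new** is a short way to carry out that reduction in Hörmander spaces, and hence a simpler proof of the whole theorem.

* It needs no right inverse of a trace operator, no projector onto compatible data and no interpolation of subspaces.
* It needs no abstract theory of interpolation with a function parameter. The one special case required, Lemma 1, is proved in a few lines.
* It assumes parabolic solvability only at even integer orders. The fractional Sobolev case comes out as a consequence.

Section 6 also gives a description of the spaces (3) that involves no interpolation.

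The individual devices are classical. Reduction to zero initial data is used in [1], and the reflection in Step 2 is that of Hestenes [4]. Lemma 1 is a known interpolation property [6, 12], given here with the standard dyadic proof. For Sobolev versions of Lemma 2 see [1, Proposition 8.1] and [8, Lemma 5.1]. Our proof of that lemma uses the half-space multiplier [5, 15], whose use for boundary conditions is familiar from Seeley [13].

## 3. The facts assumed

The only result on parabolic equations that we use is the following.

**(A)** *For $p=2,4,6,\dots$, the map $\Lambda:H^p(\Omega)\to Q^p$ is an isomorphism.*

This is [1, Theorem 12.1]. See also [5, Chapter 4, Theorem 6.2], and [9, Appendix] for the equivalent forms of the compatibility conditions.

We also use three standard facts about Sobolev spaces, that is, the case $\varphi\equiv1$; see [14] and [5, Chapters 1 and 4].

**(S1) Traces.** The map $\Lambda:H^a(\Omega)\to Y^a$ is bounded for $a\ge2$. The trace $y\mapsto\partial_t^ky|_{t=0}$ is bounded from the anisotropic $H^a$ to the isotropic $H^{a-2k-1}$ if $a>2k+1$.

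**(S2) Extension.** For $X=G,\Omega,\Pi$ and any $N$, there is a linear extension operator $E$ from $X$ to the whole space that is bounded in $H^a$ for all $0\le a\le N$. One takes the usual reflections in $x$ and in $t$.

**(S3) Charts.** Fix $\psi_m\in C_0^\infty(\Gamma_m)$ equal to $1$ on $\operatorname{supp}\chi_m$. Put $J_my(x,t)=\psi_m(x)\,y(\theta_m^{-1}(x),t)$, extended by zero to $S$. Then $J_m:H^a(\mathbb R^{n-1}\times\mathbb R)\to H^a(S)$ is bounded for $a>0$.

Note that $J_my$ depends only on $y|_\Pi$, and that $\sum_mJ_mg_m=g$.

About $\varphi$ we use only Potter's bound [2, Theorem 1.5.6]: for every $\delta>0$,
$$\varphi(r)/\varphi(r')\le C_\delta\max(r/r',\,r'/r)^\delta\qquad(r,r'\ge1).\tag{4}$$
In particular, $H^{a;\varphi}\subset H^{a'}$ continuously for $a'<a$, and Schwartz functions are dense in $H^{a;\varphi}$ on a whole space.

Call a function $y$ *$\sigma$-flat* if $\partial_t^ky|_{t=0}=0$ for all integers $k\ge0$ with $2k+1<\sigma$. We need only two properties of the linear conditions (2), for non-exceptional $s$.

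* **(C1)** If $u\in H^{s;\varphi}(\Omega)$, then $\Lambda u$ satisfies (2). For smooth $u$ this is Leibniz' rule. The general case follows by density and (S1).
* **(C2)** If $f$ and $h$ vanish for $x$ near $\Gamma$, then (2) says exactly that $g$ is $(s-\kappa)$-flat. Indeed, all the $v_k$ then vanish near $\Gamma$.

## 4. Two lemmas

On a whole space, let $P_j$, $j\ge0$, be the Fourier projection onto $\{2^j\le\rho<2^{j+1}\}$. Write $\|\cdot\|$ for the $L_2$ norm. By (4),
$$\|u\|_{a;\varphi}^2\asymp\sum_{k\ge0}\big(2^{ka}\varphi(2^k)\|P_ku\|\big)^2 .$$
Suppose that a linear operator $T$ satisfies $P_jTu=\sum_kP_jTP_ku$ in $L_2$ and, for some $\delta>0$,
$$2^{jb}\|P_jTP_ku\|\le C\,2^{-2\delta|j-k|}\,2^{ka}\|P_ku\|\qquad(j,k\ge0).\tag{5}$$
Then (4) gives
$$2^{jb}\varphi(2^j)\|P_jTu\|\le C\sum_k2^{-\delta|j-k|}\,2^{ka}\varphi(2^k)\|P_ku\|.$$
Convolution with a summable sequence is bounded on $\ell_2$. Hence
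$$\|Tu\|_{b;\varphi}\le C\|u\|_{a;\varphi}.\tag{6}$$
Both lemmas rest on this implication.

**Lemma 1.** *Let each of $X,X'$ be a whole space or one of $G,\Omega,\Pi$; we also allow $X'=S$. Let $a_0<a<a_1$ and $c\in\mathbb R$, with $a_0+c\ge0$ (strictly if $X'=S$). If a linear operator $T$ is bounded from $H^{a_i}(X)$ to $H^{a_i+c}(X')$ for $i=0,1$, then it is bounded from $H^{a;\varphi}(X)$ to $H^{a+c;\varphi}(X')$.*

*Proof.* First let $X$ and $X'$ be whole spaces, and let $u\in H^{a;\varphi}$. The series $u=\sum_kP_ku$ converges in $H^{a_0}$, so $P_jT$ may be applied termwise. The hypothesis gives
$$2^{j(a+c)}\|P_jTP_ku\|\le C\,2^{(j-k)(a-a_i)}\,2^{ka}\|P_ku\|,\qquad i=0,1.$$
Take $i=1$ if $j\ge k$, and $i=0$ otherwise. This is (5) with $b=a+c$ and $2\delta=\min(a-a_0,a_1-a)$, so (6) holds.

In general, apply this case to $U\mapsto ET(U|_X)$, with $E$ the identity if $X'$ is a whole space. Then restrict to $X'$ and take the infimum over the extensions $U$ of $u$. If $X'=S$, treat each map $u\mapsto(Tu)_m$ separately. ∎

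In particular, $E$ is bounded in $H^{a;\varphi}$ for $0<a<N$.

Let $\Theta$ denote multiplication by the indicator function of $\{t>0\}$.

**Lemma 2.** *Let $\sigma>0$ not be an odd integer. If $y\in H^{\sigma;\varphi}(\mathbb R^{n-1}\times\mathbb R)$ is $\sigma$-flat, then $\Theta y\in H^{\sigma;\varphi}$ and $\|\Theta y\|_{\sigma;\varphi}\le C\|y\|_{\sigma;\varphi}$.*

*Proof.* We first show that $\|P_j\Theta P_k\|_{L_2\to L_2}\le C2^{-|j-k|}$. This is trivial for $|j-k|\le1$, so by taking adjoints we may assume $j\ge k+2$.

On the Fourier side, for fixed $\xi$, the kernel of $\Theta$ off the diagonal has modulus $(2\pi|\eta-\eta'|)^{-1}$. In $P_j\Theta P_k$, the variables $\eta$ and $\eta'$ range over sets of measure at most $8\cdot4^j$ and $8\cdot4^k$, and
$$|\eta-\eta'|\ge4^j-4^{k+1}\ge\tfrac34\,4^j.$$
The Hilbert–Schmidt norm of this kernel is therefore at most $C4^{-j}2^j2^k=C2^{k-j}$, uniformly in $\xi$. This proves the bound.

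For $|a|<1$, we obtain (5) for $T=\Theta$ on $L_2$, with $b=a$ and $2\delta=1-|a|$. By (6) and density, $\Theta$ extends consistently to a bounded operator on all the spaces $H^a$ and $H^{a;\varphi}$ with $|a|<1$.

Now put $K=1-\Delta_x+\partial_t$. For $z\in H^b$ with $1<b\le2$,
$$K\Theta z=\Theta Kz+z|_{t=0}\otimes\delta_0(t).\tag{7}$$
This is clear for Schwartz functions. It extends by density, since each term is continuous from $H^b$ to $\mathcal S'$ by (S1) and the inequality $|b-2|<1$.

Let $r\ge0$ be the integer with $|\sigma-2r|<1$. Flatness means that $\partial_t^ky|_{t=0}=0$ for $0\le k<r$. For these $k$, the function $K^ky$ lies in some $H^b$ with $b>1$ and has zero trace at $t=0$. Applying (7) $r$ times gives $K^r\Theta y=\Theta K^ry$. The symbol of $K$ has modulus comparable to $\rho^2$, so
$$\|\Theta y\|_{\sigma;\varphi}\le C\|\Theta K^ry\|_{\sigma-2r;\varphi}\le C\|K^ry\|_{\sigma-2r;\varphi}\le C\|y\|_{\sigma;\varphi}.\qquad∎$$

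## 5. Proof of the theorem

Fix $s>2$ and an even integer $N>s+1$. Throughout, $p$ takes the two values $2$ and $N$. By uniqueness at $p=2$, the solution operators given by (A) for these two values agree.

By (S1) and Lemma 1, applied to each component, $\Lambda:H^{s;\varphi}(\Omega)\to Y^{s;\varphi}$ is bounded. It is the unique continuous extension from the dense subspace $C^\infty(\overline\Omega)$. It is injective by (A), because $H^{s;\varphi}(\Omega)\subset H^2(\Omega)$. For non-exceptional $s$, its range lies in $Q^{s;\varphi}$ by (C1).

We now construct the inverse. Steps 1 and 2 are valid for every $s>2$.

**Step 1. Remove $f$ and $h$ by solving in a wider cylinder.** Extend the coefficients of $A$ smoothly. By compactness, (1) persists on $\overline{G'}\times[0,\tau]$ for some smooth bounded domain $G'\supset\overline G$. Choose $\chi\in C_0^\infty(G')$ with $\chi=1$ on $G$.

For $f\in H^{p-2}(\Omega)$ and $h\in H^{p-1}(G)$, consider the Dirichlet problem for $A$ in $G'\times(0,\tau)$ with data
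$$(\chi Ef,\ 0,\ \chi Eh).$$
These data are compatible by (C2), so (A) gives a solution. Let $W(f,h)$ be its restriction to $\Omega$. Then
$$AW(f,h)=f,\qquad W(f,h)|_{t=0}=h,$$
and $W:H^{p-2}(\Omega)\oplus H^{p-1}(G)\to H^p(\Omega)$ is bounded for both values of $p$. By Lemma 1, applied to each argument separately,
$$W:H^{s-2;\varphi}(\Omega)\oplus H^{s-1;\varphi}(G)\to H^{s;\varphi}(\Omega)\quad\text{is bounded.}\tag{8}$$

**Step 2. Solve for boundary data that vanish in the past.** Choose $c_1,\dots,c_N$ solving the Vandermonde system $\sum_qc_q(-q)^k=1$, $0\le k<N$. On $\mathbb R^{n-1}\times\mathbb R$, put
$$Zy(x,t)=y(x,t)-\sum_{q=1}^Nc_q\,y(x,-qt).$$
The operator $Z$ is bounded on $H^{p-\kappa}$. By the choice of the $c_q$, the function $Zy$ is $(p-\kappa)$-flat for *every* $y\in H^{p-\kappa}$. Hence, by (S3), (C2) and (A), the operator
$$V_my=\Lambda^{-1}(0,\ J_mZy,\ 0)$$
is bounded from $H^{p-\kappa}(\mathbb R^{n-1}\times\mathbb R)$ to $H^p(\Omega)$ for both values of $p$. By Lemma 1,
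$$V_m:H^{s-\kappa;\varphi}(\mathbb R^{n-1}\times\mathbb R)\to H^{s;\varphi}(\Omega)\quad\text{is bounded.}\tag{9}$$
If $y=0$ for $t<0$, then $Zy=y$ for $t>0$. Therefore
$$\Lambda V_my=(0,\ J_my,\ 0)\qquad\text{whenever }y=0\text{ for }t<0.\tag{10}$$

**Step 3. Non-exceptional $s$.** Let $F=(f,g,h)\in Q^{s;\varphi}$. Put $w=W(f,h)$ and $\tilde g=g-Bw$. By (8) and (C1),
$$(0,\tilde g,0)=F-\Lambda w\in Q^{s;\varphi},\qquad \|\tilde g\|_{H^{s-\kappa;\varphi}(S)}\le C\|F\|_{Y^{s;\varphi}}.$$
By (C2), $\tilde g$ is $(s-\kappa)$-flat, and hence so is each $E\tilde g_m$. Since $s-\kappa$ is not an odd integer, Lemma 2 gives
$$\|\Theta E\tilde g_m\|_{s-\kappa;\varphi}\le C\|F\|_{Y^{s;\varphi}}.$$
Define
$$u=w+\sum_mV_m\,\Theta E\tilde g_m .\tag{11}$$
By (8) and (9), $\|u\|_{H^{s;\varphi}(\Omega)}\le C\|F\|_{Y^{s;\varphi}}$. The function $\Theta E\tilde g_m$ vanishes for $t<0$ and equals $\tilde g_m$ on $\Pi$. So (10) gives
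$$\Lambda u=(f,Bw,h)+\Big(0,\sum_mJ_m\tilde g_m,0\Big)=(f,\ Bw+\tilde g,\ h)=F.$$
This proves the theorem for non-exceptional $s$.

**Step 4. Exceptional $s$.** Here $s\ge5/2$, so the numbers $s\pm\varepsilon$ exceed $2$ and are non-exceptional. Interpolate the two isomorphisms of Step 3 and their inverses. By definition (3), $\Lambda$ is an isomorphism from
$$M=[H^{s-\varepsilon;\varphi}(\Omega),H^{s+\varepsilon;\varphi}(\Omega)]_{1/2}$$
onto $Q^{s;\varphi}$.

On $\mathbb R^n\times\mathbb R$, the corresponding interpolation space is $H^{s;\varphi}$, because $\rho^s\varphi(\rho)$ is the geometric mean of the Fourier weights $\rho^{s\pm\varepsilon}\varphi(\rho)$. Interpolating the restriction to $\Omega$ gives a continuous inclusion $H^{s;\varphi}(\Omega)\subset M$. Interpolating $E$ gives the reverse continuous inclusion. Thus $M=H^{s;\varphi}(\Omega)$ with equivalent norms, and the theorem is proved. ∎

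It also follows that the space (3) does not depend on $\varepsilon$, up to equivalence of norms, and embeds continuously in $Y^{s;\varphi}$.

## 6. A by-product: one description of the data for all $s$

**Corollary.** *Let $s>2$, exceptional or not, and let $W$ be as in Step 1. A triple $(f,g,h)\in Y^{s;\varphi}$ belongs to $Q^{s;\varphi}$ if and only if each $(g-BW(f,h))_m$ has an extension $y_m\in H^{s-\kappa;\varphi}(\mathbb R^{n-1}\times\mathbb R)$ that vanishes for $t<0$.*

*Proof.* Suppose such $y_m$ exist. By (8)–(10), the function $u=W(f,h)+\sum_mV_my_m$ lies in $H^{s;\varphi}(\Omega)$ and satisfies $\Lambda u=(f,g,h)$. So the triple belongs to $Q^{s;\varphi}$.

Conversely, consider the operators
$$T_mu=\Theta E\big(Bu-BW(Au,u|_{t=0})\big)_m .$$
The orders $p=2,N$ are non-exceptional. The argument of Step 3 with $\varphi\equiv1$ therefore shows that $T_m:H^p(\Omega)\to H^{p-\kappa}$ is bounded. By Lemma 1, $T_m$ maps $H^{s;\varphi}(\Omega)$ into $H^{s-\kappa;\varphi}$. For $(f,g,h)\in Q^{s;\varphi}$, take $y_m=T_m\Lambda^{-1}(f,g,h)$. ∎
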